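\documentclass[preprint,12pt]{elsarticle}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newenvironment{prf}{\noindent\textit{Proof.} }{\hfill$\Box$\par\medskip}

\begin{document}

\begin{frontmatter}

\title{A Norm Formula for Kato's Symbol and Reciprocity Laws on Arithmetic Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Liu's reciprocity laws for Kato's symbols on an arithmetic surface. It rests on one formula, which computes the symbol through the ordinary norm of a field extension. No theorem about Kato's residue homomorphism is assumed. Its continuity, and its independence of the choices made in defining it, are proved along the way.
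\end{abstract}

\end{frontmatter}

\section{Introduction}\label{sec1}

The prototype of the results considered here is Weil's reciprocity law. If $C$ is a smooth projective curve over a field $K$ and $f,g\in K(C)^\times$, then
\begin{equation}\label{weil}
\prod_{z}N_{\kappa(z)/K}\,\partial_z\{f,g\}=1,
\end{equation}
where $z$ runs over the closed points of $C$. Here, for any discrete valuation $v$ with residue field $\kappa(v)$, we write
\[
\partial_v\{f,g\}=(-1)^{v(f)v(g)}\,\overline{f^{v(g)}/g^{v(f)}}\in\kappa(v)^\times
\]
for the tame symbol.

On a surface, points are replaced by flags. Let $\cO_K$ be a Dedekind domain of characteristic zero with finite residue fields and fraction field $K$. Let $X$ be a two-dimensional normal integral scheme, flat and of finite type over $S=\mathrm{Spec}\,\cO_K$. To a closed point $x$ above a closed point $s\in S$ and an irreducible curve $y\ni x$, Liu \cite{L} attaches a finite product $K_{x,y}$ of two-dimensional local fields and a Steinberg symbol
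\[
\{,\}_{x,y}:K_{x,y}^\times\times K_{x,y}^\times\to K_s^\times.
\]
It comes from the tame symbol if $y$ is horizontal, and from Kato's residue homomorphism \cite{K} if $y$ is vertical. The completion $K(X)_y$ of the function field at $y$ embeds in $K_{x,y}$. Our aim is a new proof of the main theorem of \cite{L}.

\begin{theorem}\label{main}
(i) Around a point $x$ (Theorem \ref{point}): for $f,g\in K(X)^\times$, the symbol $\{f,g\}_{x,y}$ is trivial for all but finitely many $y\ni x$, and $\prod_{y\ni x}\{f,g\}_{x,y}=1$.

Suppose further that $X$ is proper over $S$, with smooth and geometrically connected generic fibre.

(ii) Along a vertical curve $y\subset X_s$ (Theorem \ref{vertical}): for $f,g\in K(X)_y^\times$, the product $\prod_{x\in y}\{f,g\}_{x,y}$ converges in $K_s^\times$, and its value is $1$.

(iii) Along a horizontal curve $y$ (Theorem \ref{horizontal}): let $\cO_K$ be the ring of integers of a number field and $\chi=(\chi_v)_v$ an idele class character. Add to $y$ its archimedean points, and put $\chi_{x,y}=\chi_v\circ\{,\}_{x,y}$ for $x$ above $v$. For $f,g\in K(X)_y^\times$, the value $\chi_{x,y}(f,g)$ is trivial for all but finitely many $x\in y$, and $\prod_{x\in y}\chi_{x,y}(f,g)=1$.
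\end{theorem}

The proof in \cite{L} is modelled on Morrow's work on residues of differential forms \cite{Mo} \cite{Mo2}, and Osipov \cite{O} had treated the geometric case earlier. The difficulty lies in the local theory in mixed characteristic. There \cite{L} takes from Kato the continuity of the norm on $K_2$ (see also \cite{Mo3}), the independence of the residue from the choice of a standard subfield, and a reciprocity law for power series rings \cite[Propositions 2--4]{K}. It also uses P\'al's computations \cite{P}, and proves compatibility with finite extensions by prolongation of algebraic identities. For the related Contou-Carr\`ere symbol, reciprocity laws have been obtained from determinants on infinite-dimensional modules \cite{APR} \cite{O2}.

We use none of these results. Let $F$ be a two-dimensional local field of mixed characteristic containing a $p$-adic field $k$, and let $\iota$ embed $L=k\{\{T\}\}$ in $F$ with finite index. We show directly (Theorem \ref{formula}) that
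\begin{equation}\label{intro}
\{\iota(T),g\}_{F/k}=\{T,N_\iota g\}_L,
\end{equation}
where $N_\iota:F^\times\to L^\times$ is the ordinary field norm. The formula is easy when $\iota(T)$ lies in a certain two-dimensional local ring $A'\subset F$. In general, to any prescribed $p$-adic precision, two consecutive powers of $\iota(T)$ lie in $A'$, and one takes their quotient. The passage to the limit is harmless because every homomorphism $F^\times\to k^\times$ is continuous. Part (i) of the theorem then follows from (\ref{intro}) and the Steinberg relation. Besides standard commutative algebra and valuation theory, we need only (\ref{weil}) and the three textbook properties of the norm on $K_2$ stated in section \ref{2.1}.

Several ingredients are borrowed. Lemma \ref{standard} is the $K_2$ case of Kato's continuity theorem, of which other proofs appear in \cite{P} and \cite{L}. Passing from complete fields to two-dimensional local rings, as in Lemma \ref{model}, is in the spirit of Kato's semi-global method. Lemma \ref{auto} is a classical divisibility argument, and the use of $p$-power maps in section \ref{sec3} goes back to Teichm\"uller and Cohen. Deducing (ii) from (i), Weil's law and weak approximation is the strategy of \cite{Mo2} and \cite{L}, which we shorten. Part (iii) is reduced to the triviality of $\chi$ on $K^\times$, as in \cite{L}. Formula (\ref{intro}) can be deduced from the functoriality proved in \cite{L}, and it parallels the adjunction formula for the Contou-Carr\`ere symbol \cite{PR}. Our contribution is its direct proof and its use in place of the local theory.

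Section \ref{sec2} defines the symbols and section \ref{sec3} proves the norm formula. The law around a point is obtained in section \ref{sec4}, and the two laws along curves in section \ref{sec5}.

\section{Milnor's $K$-theory and the local symbols}\label{sec2}

For a discrete valuation field $F$ we denote the valuation ring, maximal ideal and residue field by $\cO_F$, $\fm_F$ and $\overline F$, and we put $U_F^n=1+\fm_F^n$ for $n\geq1$. Local fields are non-archimedean with finite residue field. A two-dimensional local field is a complete discrete valuation field whose residue field is a local field. We fix a finite extension $k$ of $\mathbb{Q}_p$ with prime element $\pi$.

\subsection{Norms and tame symbols}\label{2.1}

A Steinberg symbol on a field $E$ is a bimultiplicative map on $E^\times\times E^\times$ which is trivial on all pairs $(a,1-a)$. Equivalently, it is a homomorphism on $K_2(E)$. In this group, written multiplicatively, $\{f,g\}=\{g,f\}^{-1}$ and $\{f,f\}=\{-1,f\}$.

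For a finite extension $E/M$ of fields of characteristic zero, the norm $N_{E/M}:K_2(E)\to K_2(M)$ has the following properties. For these and for (\ref{weil}), see \cite[\S\S7.3--7.4]{GS}.
\begin{itemize}
\item[(N1)] $N_{E/M}\{a,g\}=\{a,N_{E/M}g\}$ for $a\in M^\times$ and $g\in E^\times$.
\item[(N2)] $\partial_v\circ N_{E/M}=\prod_{w|v}N_{\kappa(w)/\kappa(v)}\circ\partial_w$ for each discrete valuation $v$ of $M$.
\item[(N3)] If $L/M$ is an extension such that $F=E\otimes_ML$ is a field, then $N_{E/M}$ and $N_{F/L}$ are compatible with the natural maps $K_2(E)\to K_2(F)$ and $K_2(M)\to K_2(L)$.
\end{itemize}

By a \textit{germ} over $k$ we mean a two-dimensional normal complete Noetherian local domain $A\supset\cO_k$ with finite residue field. Write $E$ for its fraction field. For a height one prime $Y$, the completion $E_Y$ is a two-dimensional local field. We call $Y$ \textit{vertical} if $p\in Y$, and \textit{horizontal} otherwise. There are finitely many vertical primes. If $Y$ is horizontal, then $A/Y$ is finite over $\cO_k$. Hence we may define
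\[
r_A=r_{A/k}=\prod_{Y\text{ horizontal}}N_{\kappa(Y)/k}\circ\partial_Y^{-1}:\ K_2(E)\to k^\times,
\]
where the exponent $-1$ denotes inversion in $\kappa(Y)^\times$. If $B\subset A$ is a finite extension of germs and $M$ is the fraction field of $B$, then (N2) gives
\begin{equation}\label{push}
r_A=r_B\circ N_{E/M}.
\end{equation}

\subsection{Standard fields}\label{2.2}

From now on $B=\cO_k[[T]]$ and $M$ is its fraction field. The completion of $M$ at the vertical prime $\pi B$ is the \textit{standard field} $L=k\{\{T\}\}$, with $\overline L=\bar k((T))$.

We recall Weierstrass preparation \cite[VII, \S3.8]{B}. Over a complete local ring, a power series with nonzero reduction is uniquely the product of a unit and a distinguished polynomial, that is, a monic polynomial whose other coefficients lie in the maximal ideal. Thus the horizontal primes of $B$ are generated by the irreducible distinguished polynomials. For $u,u'\in B[1/p]^\times$ and distinguished polynomials $P,Q$ we have
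\begin{equation}\label{table}
\begin{gathered}
r_B\{u,u'\}=1,\qquad r_B\{P,Q\}=(-1)^{\deg P\deg Q},\\
r_B\{P,u\}=\det\nolimits_k\big(u\mid B[1/p]/(P)\big)=\prod_{P(\alpha)=0}u(\alpha).
\end{gathered}
\end{equation}
Indeed, we may assume that $P$ and $Q$ are irreducible. If $P\neq Q$, with roots $\alpha$ and $\beta$ respectively, then $r_B\{P,Q\}=\prod(\alpha-\beta)/\prod(\beta-\alpha)$. The other cases are immediate. These values determine $r_B$, and they are the values of the explicit symbol $\{,\}_M$ of \cite[\S3.2]{L}. By definition, $r_B$ is also the reciprocal of Kato's residue on $K_2(M)$.

\begin{lemma}\label{standard}
If $f\in M^\times$ and $g\in U_M^n$, then $r_B\{f,g\}\in U_k^n$.
\end{lemma}

\begin{prf}
Write $g=1+\pi^nb/Q$ with $b\in B$ and $Q$ distinguished. Factor $Q+\pi^nb=uQ'$ with $u\in B^\times$ and $Q'$ distinguished, so that $g=uQ'/Q$. Uniqueness of the factorization over $\cO_k/\pi^n$ gives $u\equiv1$ and $Q'\equiv Q$ modulo $\pi^n$. In particular $\deg Q'=\deg Q$. Now apply (\ref{table}) to generators $f$ of $M^\times$. For $f=\pi$ the symbol is $1$. For a distinguished polynomial $f$ it is $\det(u\mid B/(f))\in U_k^n$. For $f\in B^\times$ it is $\det(f\mid B/(Q))/\det(f\mid B/(Q'))$, a quotient of two units which agree modulo $\pi^n$.
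\end{prf}

Since $M$ is dense in $L$, the lemma and antisymmetry show that $r_B\{f,g\}$ extends by continuity to a bimultiplicative map $\{,\}_L:L^\times\times L^\times\to k^\times$ with
\begin{equation}\label{cont}
\{L^\times,U_L^n\}_L\subset U_k^n.
\end{equation}
The Steinberg relation passes to the limit. We denote the resulting homomorphism by $r_L:K_2(L)\to k^\times$.

\subsection{General two-dimensional local fields}\label{2.3}

Let $F\supset k$ be a two-dimensional local field. In equal characteristic, $\overline F$ is finite over $k$, and one sets $\{f,g\}_{F/k}=N_{\overline F/k}\,\partial_F\{f,g\}$. In mixed characteristic, one chooses a valued subfield $L'=k'\{\{T'\}\}$ of $F$, with $k'/k$ and $F/L'$ finite, and sets
\begin{equation}\label{def}
\{f,g\}_{F/k}=N_{k'/k}\,r_{L'}\,N_{F/L'}\{f,g\}.
\end{equation}
In \cite[\S3.4]{L}, $k'$ is the algebraic closure of $k$ in $F$. We allow any choice of $L'$ and fix one for each $F$. We do not assume that the choice is immaterial; this will be Corollary \ref{indep}.

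The next lemma supplies the continuity of these symbols.

\begin{lemma}\label{auto}
Let $F$ be a complete discrete valuation field and $k_0$ a local field, both of residue characteristic $p$. Let $\phi:F^\times\to k_0^\times$ be any homomorphism.

(a) We have $\phi(U_F^1)\subset U_{k_0}^1$. In particular, every embedding between local fields of residue characteristic $p$ is continuous.

(b) If $F$ has characteristic zero, then $\phi(1+p^{n+1}\cO_F)\subset U_{k_0}^n$ for all $n\geq1$.
\end{lemma}

\begin{prf}
By Hensel's lemma, an element of $U_F^1$ has an $m$-th root for every $m$ prime to $p$. In $k_0^\times/U_{k_0}^1\cong\mathbb{Z}\times\bar k_0^\times$ only the identity has this property. This proves (a). For (b), the logarithm identifies $1+p^j\cO_F$ with $p^j\cO_F$ when $j\geq2$. So each element of $1+p^{n+1}\cO_F$ is the $p^{n-1}$-th power of an element of $U_F^1$. It remains to note that $(U_{k_0}^1)^{p^{n-1}}\subset U_{k_0}^n$.
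\end{prf}

\section{A norm formula on two-dimensional local fields}\label{sec3}

Throughout this section $F\supset k$ has mixed characteristic. A \textit{chart} of $F$ is a $k$-embedding of valued fields $\iota:L\to F$ such that $F/\iota(L)$ is finite. It has a field norm $N_\iota:F^\times\to L^\times$, and we define a homomorphism
\[
c_\iota:F^\times\to k^\times,\qquad c_\iota(g)=\{T,N_\iota g\}_L.
\]

\subsection{Germs and their parameters}

A \textit{parameter} of a germ $A$ is an element of the maximal ideal lying in no vertical prime. Parameters exist by prime avoidance.

\begin{lemma}\label{param}
Let $t$ be a parameter of a germ $A$. For each vertical prime $Y$ there is a chart $\iota_Y$ of $E_Y$ with $\iota_Y(T)=t$, such that
\[
r_A\{t,g\}=\prod_{Y\text{ vertical}}c_{\iota_Y}(g)\qquad(g\in E^\times).
\]
\end{lemma}

\begin{prf}
The ring $A/(\pi,t)$ is finite. By completeness, the map $B\to A$ sending $T$ to $t$ is finite, and it is injective because both rings have dimension two. The vertical primes of $A$ are the primes above $\pi B$, so $E\otimes_ML=\prod_YE_Y$. This gives the charts $\iota_Y$, and also $N_{E/M}g=\prod_YN_{\iota_Y}g$. By (\ref{push}) and (N1), $r_A\{t,g\}=r_B\{T,N_{E/M}g\}$, and the formula follows.
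\end{prf}

Let $L'=k'\{\{T'\}\}$ be the subfield chosen in (\ref{def}), and put $B'=\cO_{k'}[[T']]$.

\begin{lemma}\label{model}
There is a germ $A'\subset F$, finite over $B'$, with a single vertical prime $Y'$ and with fraction field $E'$, such that $E'_{Y'}=F$ and
\[
\{f,g\}_{F/k}=r_{A'/k}\{f,g\}\qquad(f,g\in E'^\times).
\]
\end{lemma}

\begin{prf}
The fraction field $M'$ of $B'$ is dense in $L'$. By Krasner's lemma, $F/L'$ has a primitive element $\alpha$ whose minimal polynomial has coefficients in $M'$. Put $E'=M'(\alpha)$, so that $E'\otimes_{M'}L'=F$. The integral closure $A'$ of $B'$ in $E'$ is a normal domain, finite over a complete local ring, and hence a germ. Its vertical primes correspond to the factors of $E'\otimes_{M'}L'$. So there is exactly one, and the completion at it is $F$. By (N3) and (\ref{push}),
\[
r_{L'}N_{F/L'}\{f,g\}=r_{B'/k'}N_{E'/M'}\{f,g\}=r_{A'/k'}\{f,g\}.
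\]
Now apply $N_{k'/k}$.
\end{prf}

\subsection{Comparison of charts}

Fix $n\geq1$. If $a,b\in\cO_F$ are congruent modulo $\fm_F^i$ with $i\geq1$, then $a^p\equiv b^p$ modulo $\fm_F^{i+1}$. Hence, for every sufficiently large power $q$ of $p$,
\begin{equation}\label{frob}
a\equiv b\ \bmod\fm_F\quad\Longrightarrow\quad a^q\equiv b^q\ \bmod p^{n+1}\cO_F.
\end{equation}

\begin{lemma}\label{close}
Let $\iota,\iota'$ be charts of $F$ with $\iota(T)\equiv\iota'(T)$ modulo $p^{n+1}\cO_F$. Then $c_{\iota'}(g)/c_\iota(g)\in U_k^n$ for all $g\in F^\times$.
\end{lemma}

\begin{prf}
Let $C$ be the set of $h\in\cO_L$ with $\iota(h)\equiv\iota'(h)$ modulo $p^{n+1}\cO_F$. It is a subring containing $\cO_k[T]$ and $p^{n+1}\cO_L$. The two induced maps $\bar k((T))\to\overline F$ agree on $\bar k(T)$, and they are continuous by Lemma \ref{auto}(a), so they coincide. By (\ref{frob}), $C$ therefore contains all $q$-th powers. Since $\overline L=\sum_{i<q}T^i\,\overline L^{\,q}$, we get $\cO_L=C+\pi\cO_L$. Iterating gives $\cO_L=C+p^{n+1}\cO_L=C$.

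Thus the two finite free $\cO_L$-module structures on $\cO_F$ agree modulo $p^{n+1}$. By Nakayama's lemma, a basis for one is a basis for the other. In such a basis, the matrices $G,G'$ of multiplication by $g\in\cO_F$ are congruent modulo $p^{n+1}$. We may assume that $g$ is a unit or a prime element, since these generate $F^\times$. Then $g$ divides $p$, so $pG^{-1}$ is integral and $G^{-1}G'\equiv I$ modulo $p^n$. Taking determinants gives $N_{\iota'}g/N_\iota g\in U_L^n$, and (\ref{cont}) completes the proof.
\end{prf}

\subsection{The formula}

\begin{theorem}\label{formula}
For every chart $\iota$ of $F$ and every $g\in F^\times$,
\[
\{\iota(T),g\}_{F/k}=c_\iota(g).
\]
\end{theorem}

\begin{prf}
Put $t=\iota(T)$, and take $A'$ as in Lemma \ref{model}.

\textit{Step 1: parameters of $A'$.} Let $t'$ be a parameter of $A'$, and let $\iota'$ be its chart from Lemma \ref{param}. By Lemmas \ref{model} and \ref{param},
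\begin{equation}\label{easy}
\{t',g\}_{F/k}=c_{\iota'}(g)
\end{equation}
for $g\in E'^\times$. Both sides are continuous in $g$ by Lemma \ref{auto}(b), so (\ref{easy}) holds for all $g\in F^\times$.

\textit{Step 2: powers of a chart.} For $m\geq1$, let $\theta_m:L\to L$ be the chart attached to the parameter $T^m$ of $B$. Lemma \ref{param} gives $c_{\theta_m}(h)=\{T^m,h\}_L$ for $h\in M^\times$, hence by continuity for $h\in L^\times$. The chart $\iota_m=\iota\circ\theta_m$ sends $T$ to $t^m$. By transitivity of field norms,
\[
c_{\iota_m}(g)=c_{\theta_m}(N_\iota g)=\{T^m,N_\iota g\}_L=c_\iota(g)^m.
\]

\textit{Step 3: two consecutive powers of $t$ are close to $A'$.} Fix $n\geq1$. The ring $A'/Y'$ is a $\bar k'[[T']]$-lattice in $\overline F$, so it is open. Also $\bar t^{\,j}\to0$ in $\overline F$, by Lemma \ref{auto}(a). Hence $t^j\equiv T'a$ modulo $\fm_F$ for some $j\geq1$ and $a\in A'$. The ring $(A'/p^{n+1})[1/T']$ has $Y'$ as its only prime, so it equals $A'_{Y'}/p^{n+1}=\cO_F/p^{n+1}$. We can therefore choose a power $q$ of $p$ which satisfies (\ref{frob}) and for which $(T')^{q-1}t\equiv b$ modulo $p^{n+1}\cO_F$ with $b\in A'$. Then
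\[
t^{jq}\equiv (T')^qa^q,\qquad t^{jq+1}\equiv T'ba^q\pmod{p^{n+1}\cO_F}.
\]
The right sides lie in $T'A'$ and are units of $\cO_F$, so they are parameters of $A'$.

\textit{Conclusion.} Let $m$ be $jq$ or $jq+1$, and let $t'$ be the parameter just found with $t'\equiv t^m$. Applying in turn Lemma \ref{auto}(b), Step 1, Lemma \ref{close} and Step 2, we have in $k^\times/U_k^n$
\[
\{t,g\}_{F/k}^m=\{t',g\}_{F/k}=c_{\iota'}(g)=c_{\iota_m}(g)=c_\iota(g)^m.
\]
Dividing one of these two identities by the other gives $\{t,g\}_{F/k}=c_\iota(g)$ in $k^\times/U_k^n$. Since $n$ was arbitrary, the theorem follows.
\end{prf}

\section{Reciprocity for two-dimensional normal local rings}\label{sec4}

\subsection{Complete rings}

\begin{theorem}\label{local}
Let $A$ be a germ over $k$ and let $f,g\in E^\times$. Then $\{f,g\}_{E_Y/k}$ is trivial for all but finitely many height one primes $Y$, and
\[
\prod_Y\{f,g\}_{E_Y/k}=1.
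\]
\end{theorem}

\begin{prf}
All but finitely many $Y$ are horizontal with $f,g\in A_Y^\times$, and these contribute $1$. So the product defines a Steinberg symbol $D$ on $E$. Let $t$ be a parameter. The horizontal factors of $D(t,g)$ multiply to $r_A\{t,g\}^{-1}$ by definition. The vertical factors multiply to $r_A\{t,g\}$ by Theorem \ref{formula} and Lemma \ref{param}. Hence $D(t,g)=1$.

Let $\nu_1,\dots,\nu_l$ be the valuations at the vertical primes. By weak approximation, $\nu=(\nu_i):E^\times\to\mathbb{Z}^l$ is surjective. An element of its kernel is a unit of the semilocalization of $A$ at the vertical primes. So it has the form $a/b$ with $a,b\in A$ outside all vertical primes, and it is the quotient of the parameters $at$ and $bt$. By the first paragraph and antisymmetry, $D$ therefore factors through $\mathbb{Z}^l\times\mathbb{Z}^l$.

It remains to evaluate $D$ on the standard basis $e_1,\dots,e_l$. If $\nu(f)=e_i$, then $D(e_i,e_i)=D(f,f)=D(-1,f)=1$. For $i\neq j$, choose $a\in E$ with $\nu_i(a)=\nu_j(1-a)=1$, and with residue different from $0,1,\infty$ at the other vertical primes. This is possible by weak approximation, since the residue fields are infinite. Then $D(e_i,e_j)=D(a,1-a)=1$.
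\end{prf}

Although it is not needed below, we recover Kato's independence statement.

\begin{cor}\label{indep}
The symbol (\ref{def}) does not depend on $L'$.
\end{cor}

\begin{prf}
Construct $A'$ from one choice of $L'$, and apply Theorem \ref{local} to $A'$ using another. Both symbols then equal $r_{A'}$ on the dense subfield $E'$, and both are continuous by Lemma \ref{auto}(b).
\end{prf}

\subsection{Reciprocity around a point}

Let $X\to S$ be as in the introduction, and let $x$ be a closed point above a closed point $s$. The ring $\cO_K$ is excellent, so $A=\widehat\cO_{X,x}$ is normal \cite[7.8.3]{EGA}. Thus $A$ is a germ over $k=K_s$. By flatness, a height one prime $Y$ of $A$ contracts in $\cO_{X,x}$ either to zero or to the prime of an irreducible curve $y\ni x$. In the second case we write $Y|y$ and call $Y$ a branch of $y$ at $x$. Following \cite[\S4.3]{L}, we put
\[
K_{x,y}=\prod_{Y|y}E_Y,\qquad \{,\}_{x,y}=\prod_{Y|y}\{,\}_{E_Y/K_s}.
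\]

\begin{theorem}\label{point}
For $f,g\in K(X)^\times$, the symbol $\{f,g\}_{x,y}$ is trivial for all but finitely many $y\ni x$, and $\prod_{y\ni x}\{f,g\}_{x,y}=1$.
\end{theorem}

\begin{prf}
If $Y$ contracts to zero, then $Y$ is horizontal and $f,g\in A_Y^\times$, so its symbol is trivial. Group the other factors in Theorem \ref{local} according to $y$.
\end{prf}

\section{Reciprocities along curves}\label{sec5}

Assume now that $X$ is proper over $S$ and that $X_K$ is smooth and geometrically connected. An irreducible curve on $X$ is either a component of a closed fibre, or the closure of a closed point of $X_K$. In the latter case it is horizontal, and its symbols are norms of a single tame symbol.

\begin{lemma}\label{branches}
Let $y$ be the closure of a closed point $z\in X_K$. Let $f,g\in K(X)_y^\times$ and $a=\partial_z\{f,g\}\in\kappa(z)^\times$. For each closed point $s\in S$, the places of $\kappa(z)$ above $s$ are partitioned into sets $W(x)$, indexed by the finitely many $x\in y\cap X_s$, such that
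\[
\{f,g\}_{x,y}=\prod_{w\in W(x)}N_{\kappa(z)_w/K_s}(a).
\]
Consequently $\prod_{x\in y\cap X_s}\{f,g\}_{x,y}=N_{\kappa(z)/K}(a)$.
\end{lemma}

\begin{prf}
The reduced curve $y$ is proper and quasi-finite over $S$, hence finite. Let $\fp$ be its ideal, and put $A_x=\widehat\cO_{X,x}$. Then $\cO(y)\otimes_{\cO_K}\cO_{K_s}=\prod_xA_x/\fp A_x$. Inverting the residue characteristic $p$ of $s$ gives
\[
\prod_{w|s}\kappa(z)_w=\kappa(z)\otimes_KK_s=\prod_{x\in y\cap X_s}(A_x/\fp A_x)[1/p].
\]
The primes of the right side are the branches $Y$ of $y$ at the various points $x$. So the branches correspond bijectively to the places $w$, and $(A_x)_Y/\fp(A_x)_Y$ is the field $\kappa(z)_w$. This says that $E_Y$ has ramification index one over $K(X)_y$ and has residue field $\kappa(z)_w$. Hence $\partial_Y\{f,g\}=a$. Take $W(x)$ to be the set of places corresponding to the branches at $x$.
\end{prf}

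\subsection{Vertical curves}

\begin{theorem}\label{vertical}
Let $y$ be an irreducible component of $X_s$ and let $f,g\in K(X)_y^\times$. Then $\prod_{x\in y}\{f,g\}_{x,y}$ converges to $1$ in $K_s^\times$, in any order of the closed points $x$.
\end{theorem}

\begin{prf}
Put $k=K_s$ and fix $n\geq1$. By weak approximation, choose $f',g'\in K(X)^\times$ such that $f'/f$ and $g'/g$ lie in $1+p^{n+1}\widehat\cO_{X,y}$, and such that $f'\in1+p^{n+1}\widehat\cO_{X,y'}$ for every other component $y'$ of $X_s$. For a closed point $x\in X_s$ put
\[
h_x=\prod_{\substack{y'\ni x\\ y'\text{ vertical}}}\{f',g'\}_{x,y'}
=\prod_{\substack{y'\ni x\\ y'\text{ horizontal}}}\{f',g'\}_{x,y'}^{-1},
\]
the two expressions being equal by Theorem \ref{point}.

In the second expression, only curves in the divisors of $f'$ and $g'$ contribute. So $h_x=1$ outside a finite set $\Sigma$. By Lemma \ref{branches} and Weil's law (\ref{weil}) on $X_K$, we have $\prod_xh_x=1$.

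Apply Lemma \ref{auto}(b), with $F=K(X)_{y'}$, to the factors of the first expression. It shows that in $k^\times/U_k^n$ we have $h_x=\{f,g\}_{x,y}$ for $x\in y$, and $h_x=1$ for $x\notin y$. Hence the product of the symbols $\{f,g\}_{x,y}$ over any finite subset of $y$ containing $\Sigma\cap y$ lies in $U_k^n$. As $n$ was arbitrary, this proves the convergence and gives the limit.
\end{prf}

\subsection{Horizontal curves}

Let $\cO_K$ be the ring of integers of a number field, and let $y$ be horizontal with generic point $z$. As in \cite[\S5.2]{L}, for each archimedean place $v$ we add to $y$ the closed points $x$ of $X_{K_v}$ above $z$, and set
\[
\{f,g\}_{x,y}=N_{\kappa(x)/K_v}\,\partial_x\{f,g\}.
\]
The fibre of $X_{K_v}\to X_K$ over $z$ is the spectrum of $\kappa(z)\otimes_KK_v=\prod_{w|v}\kappa(z)_w$, which is reduced. So Lemma \ref{branches} also holds at $v$, with each $W(x)$ a single place. (The same is true if one uses points of $X_{K_v}$ at the finite places too, and the proof below covers either convention.)

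Let $\chi=(\chi_v)_v$ be a continuous $S^1$-valued character of the ideles of $K$ which is trivial on $K^\times$. For $x\in y$ above $v$, put $\chi_{x,y}(f,g)=\chi_v(\{f,g\}_{x,y})$.

\begin{theorem}\label{horizontal}
For $f,g\in K(X)_y^\times$, the value $\chi_{x,y}(f,g)$ is trivial for all but finitely many $x\in y$, and $\prod_{x\in y}\chi_{x,y}(f,g)=1$.
\end{theorem}

\begin{prf}
Let $a=\partial_z\{f,g\}$. For all but finitely many $v$, the element $a$ is a unit at every place above $v$ and $\chi_v$ is trivial on units. By Lemma \ref{branches}, $\chi_{x,y}(f,g)=1$ for every $x$ above such a place $v$. The same lemma gives
\[
\prod_{x\in y}\chi_{x,y}(f,g)=\prod_v\chi_v\big(N_{\kappa(z)/K}\,a\big),
\]
which is $1$ because $N_{\kappa(z)/K}\,a\in K^\times$.
\end{prf}

\end{document}
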